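# A near-optimal approximation scheme for triangle scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dürr et al. introduced triangle scheduling, proved it strongly NP-hard, and gave a quasi-polynomial time approximation scheme. We give a polynomial time approximation scheme with running time $2^{O(\varepsilon^{-1}(\log\log(1/\varepsilon))^2)}+O(n)$. We also prove that, under the Exponential Time Hypothesis, the dependence on $\varepsilon$ cannot be reduced to $2^{O((1/\varepsilon)^{1-\delta})}$ for any $\delta>0$.

## 1. Introduction

An instance of triangle scheduling (TS) consists of integer job sizes $p_1\ge\dots\ge p_n>0$. A schedule assigns starting times $s_j\ge0$ such that
$$|s_i-s_j|\ge\min\{p_i,p_j\}\qquad(i\ne j).$$
The goal is to minimize the makespan $\max_j(s_j+p_j)$. We write OPT for the optimum and assume $n\ge2$. Logarithms are binary.

### Previous results

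Dürr, Hanzálek, Konrad, Seddik, Sitters, Vásquez and Woeginger [1] proved the following.

- TS has a quasi-polynomial time approximation scheme (QPTAS), which takes time $n^{O(\log n)}$ for fixed $\varepsilon$.
- A greedy algorithm has approximation ratio between $1.05$ and $1.5$.
- The greedy algorithm is optimal when the *binary tree ratio* $\max_{i\ge2}p_{\lceil i/2\rceil}/p_i$ is at most 2. TS is strongly NP-hard for ratios arbitrarily close to 2 from above.

Balogh, Békési, Büki, Dósa and Tuza [2] raised the lower bound for the greedy algorithm to $1.27$. The 2025 account in [3] lists the QPTAS and these greedy bounds as the known approximation results. I also recall an algorithm called Bintree with ratio $2\ln2\approx1.386$, which I believe is due to the authors of [2], but I could not confirm the reference. To my knowledge, no polynomial time approximation scheme was known.

### New results

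**Theorem 1.** For every $\varepsilon\in(0,1/4]$, a schedule of makespan at most $(1+\varepsilon)\mathrm{OPT}$ can be computed deterministically in time
$$2^{O(\varepsilon^{-1}(\log\log(1/\varepsilon))^2)}+O(n).$$

The input is sorted, as in the definition of TS. Arithmetic on numbers of $O(\log(np_1/\varepsilon))$ bits is counted at unit cost.

The Exponential Time Hypothesis (ETH) implies that 3-SAT with $s$ clauses cannot be decided in time $2^{o(s)}$ [4].

**Theorem 2.** Assume ETH and fix $\eta>0$. There is a constant $c$ such that TS has no approximation scheme with running time
$$\exp\!\Big(\varepsilon^{-1}\,2^{-c\sqrt{\log(1/\varepsilon)}}\Big)\cdot(n+p_1)^{O(1)},$$
even on instances of binary tree ratio at most $2+\eta$. In particular, time $2^{O((1/\varepsilon)^{1-\delta})}(n+p_1)^{O(1)}$ is impossible for every $\delta>0$.

Theorem 1 replaces the QPTAS by a linear-time scheme and improves on every constant ratio larger than 1. Theorem 2 is a quantitative version of the hardness result of [1]. Together they show that, under ETH, the optimal dependence on $\varepsilon$ is $2^{(1/\varepsilon)^{1\pm o(1)}}$.

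### Methods and credit

We view a schedule as the repeated breaking of a circular stick, the process studied by de Bruijn and Erdős [5]. A Huffman-style exchange argument gives the key structural fact: in some optimal solution, every break has ratio at most $2:1$. Each break therefore involves only neighbouring length scales.

We count breaks with a mixed integer program in which only the large objects are integral, as in Jansen's scheme for uniform machines [6]. We round the remaining variables by the Beck–Fiala theorem [7]. A related use of discrepancy for bin packing appears in [8].

The lower bound starts from short PCPs, an approach used by Marx [9]. It keeps the numbers nearly linear by passing information through intermediate items, as Chen, Jansen and Zhang [10] do for identical machines. Our implementation uses Beneš routing [11] and Behrend's squared-norm device [12]. The last step adapts the five-job block of [1].

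## 2. Schedules as balanced trees

A *split tree* is a finite rooted tree with positive node lengths $w$. Every internal node $v$ has exactly two children $v',v''$, and $w(v)\ge w(v')+w(v'')$. The tree is *exact* if equality always holds.

The *capacity* of an internal node $v$ is $\min\{w(v'),w(v'')\}$. A tree or forest *hosts* a list of sizes if the sizes can be assigned to distinct internal nodes, each to a node whose capacity is at least that size.

Two operations preserve hosting. A tree can be made exact, with the same root length, by lengthening nodes from the top down. Several trees can be *joined*, two at a time, into one tree whose root length is the sum of theirs.

We also use the following observation.

> **Circle property.** Wrap a schedule of makespan $T$ around a circle of circumference $T$. Then both arcs between any two jobs $i,j$ have length at least $\min\{p_i,p_j\}$.

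Indeed, if $s_i<s_j$, the two arcs have lengths $s_j-s_i$ and $T-s_j+s_i\ge p_j$.

**Lemma 3.**

(a) A split tree with root length $T\ge p_1$ that hosts $p_2,\dots,p_n$ yields a schedule of makespan at most $T$. Given the assignment, this takes time linear in the size of the tree.

(b) A schedule of makespan $T$ yields an exact split tree with root length $T$ and $n-1$ internal nodes that hosts $p_2,\dots,p_n$.

*Proof.* (a) Make the tree exact. Give the root the interval $[0,T]$, and recursively cut the interval of each internal node into intervals for its two children. Start job 1 at time 0, and start every other job at the cut point of its node.

If job $j$ is hosted at $v$, then $s_j$ is at distance at least $p_j$ from both ends of the interval of $v$. It is therefore at distance at least $p_j$ from $0$, from $T$, and from the cut point of every node outside the subtree of $v$. Of any two distinct nodes, one lies outside the subtree of the other. So all constraints hold.

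(b) Cut the circle at $s_1$, and then at $s_2,\dots,s_n$ in this order. The cut at $s_j$ divides a piece whose ends are jobs of size at least $p_j$. By the circle property, both parts have length at least $p_j$. The pieces form the required tree. ∎

**Lemma 4 (balancing).** Suppose an exact split tree with root length 1 and $n-1$ internal nodes hosts $n-1$ given positive sizes. Then there is such a tree in which every non-root node has between $1/3$ and $2/3$ of its parent's length.

*Proof.* In any such tree every internal node hosts a job, so all lengths are at least the smallest size. There are finitely many shapes and assignments, and for each of them the feasible length vectors form a compact set. We may thus choose a tree minimizing $\Phi=\sum_v w(v)^2$. Suppose some node $v$ has children $h,b$ with $w(h)>2w(b)$.

*Case 1: $h$ is internal.* Let its children be $a,a'$ with $w(a)\ge w(a')$. Then $w(a)>w(b)$. Exchange the subtrees rooted at $a$ and $b$, and reset the length of $h$ to $w(a')+w(b)$. This length decreases and no other length changes, so $\Phi$ decreases.

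The capacities of $v$ and $h$ were $w(b)$ and $w(a')$. The new capacity of $v$ is
$$\min\{w(a),\,w(a')+w(b)\}\ge\max\{w(a'),w(b)\},$$
and that of $h$ is $\min\{w(a'),w(b)\}$. The two nodes can still host their two jobs, possibly after swapping them. This contradicts minimality.

*Case 2: $h$ is a leaf.* Follow a path $b=b_0,b_1,\dots,b_t$ to a leaf, always taking a shorter child. Then $\sum_iw(b_i)<2w(b)<w(h)$. Add a small $\theta>0$ to every $w(b_i)$ and subtract $\theta$ from $w(h)$. The tree stays exact and no capacity decreases. The change in $\Phi$ is
$$2\theta\Big(\sum_iw(b_i)-w(h)\Big)+O(\theta^2)<0,$$
again a contradiction. ∎

## 3. The approximation scheme

### 3.1 The grid and the program

Let $k=2^\kappa$ for an integer $\kappa\ge6$. We will obtain ratio $1+O(1/k)$. Put
$$\lambda=\lceil\log\kappa\rceil,\qquad K=\kappa+2\lambda,\qquad H=K+\lceil\log(4n)\rceil .$$

For $i\ge0$, *scale $i$* is the interval $[2^{-i},2^{1-i})$. Its *grid points* are $2^{-i}(1+t/r_i)$ for $t=0,\dots,r_i-1$. Here $r_i$ is the least power of two satisfying
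$$r_i\ge\begin{cases}\lambda k&\text{if }\kappa-\lambda\le i\le K+2,\\ (i+1)^2k&\text{otherwise.}\end{cases}$$
This choice gives
$$\sum_{i\ge0}\frac1{r_i}\le\frac{3\lambda+3}{\lambda k}+\frac2k\le\frac8k. \tag{1}$$
Let $G$ be the set of grid points in $[2^{-H},1]$. Then $|G|=O(kH^3)$.

A *type* is a triple $\tau=(\ell,a,b)\in G^3$ with $a+b\le\ell$ and $\ell/4\le b\le a$. It describes a node of length $\ell$ whose children have lengths $a$ and $b$. For a vector $x\ge0$ indexed by types, define
$$L_x(g)=\sum_{\tau:\,\ell\ge g}x_\tau,\qquad A_x(g)=\sum_{\tau:\,a\ge g}x_\tau,\qquad B_x(g)=\sum_{\tau:\,b\ge g}x_\tau .$$

Given a guess $T\ge p_1$, let $\tilde p_j$ be the least point of $G$ that is at least $(1-17/k)p_j/T$. Let $J(g)$ be the number of indices $j\ge2$ with $\tilde p_j\ge g$.

The program $\mathcal P(T)$ asks for $x\ge0$ such that $x_\tau$ is an integer whenever $\ell\ge2^{-K}$, and such that for every $g\in G$,
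$$L_x(g)\le1+A_x(g)+B_x(g), \tag{2}$$
$$B_x(g)\ge J(g), \tag{3}$$
$$L_x(g)\le\min\{n,4/g\}. \tag{4}$$

**Lemma 5.** If $T\ge\mathrm{OPT}$, then $\mathcal P(T)$ is feasible.

*Proof.* Apply Lemma 3(b) to an optimal schedule and scale the tree to root length $T$. Add $T/(kn)$ to each of its $n$ leaves and update their ancestors to keep the tree exact. Divide all lengths by $(1+1/k)T$. The resulting tree has root length 1 and hosts the sizes
$$\max\{(1-1/k)p_j/T,\ 1/(2kn)\},\qquad j=2,\dots,n.$$
Balance it by Lemma 4. All lengths $w(v)$ are still at least $1/(2kn)$.

Now round from the top down. Set $w'(\text{root})=1$. For a child $u$ of $v$, let $w'(u)$ be the largest grid point not exceeding $w'(v)w(u)/w(v)$. This gives a split tree. Rounding down to a point of scale $i$ multiplies a number by at least $1-1/r_i\ge1-1/k$. Hence
$$\tfrac14w'(v)\le w'(u)\le\tfrac23w'(v).$$
Since $(3/2)^2>2$, a root-to-leaf path has at most two rounded lengths in any one scale. By (1), every node satisfies
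$$w'(v)\ge w(v)\prod_i(1-1/r_i)^2\ge(1-16/k)\,w(v)\ge\frac1{4kn}\ge2^{-H}.$$
So all rounded lengths lie in $G$, and every internal node has a type. The node hosting job $j$ has a capacity in $G$ that is at least $(1-17/k)p_j/T$, and hence at least $\tilde p_j$.

Let $x_\tau$ count the internal nodes of type $\tau$. We have just verified (3). The left side of (2) counts the internal nodes of length at least $g$, and the right side counts all nodes of length at least $g$. So (2) holds.

For (4), clearly $L_x(g)\le n$. The internal nodes of length at least $g$ form a subtree containing the root. Exactly $L_x(g)+1$ children of these nodes lie outside this subtree. Each has length at least $g/4$, and their total length is at most 1. Thus $L_x(g)\le4/g$. ∎

### 3.2 Solving the program

**Lemma 6.** In time $2^{O(\lambda^2k)}(\log n)^{O(1)}$ we can find a solution of $\mathcal P(T)$ or determine that none exists.

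*Proof.* Compute the numbers $J(g)$ by binary search in the input. Note that the constraints at a point $g$ involve only types with $\ell\ge g$.

A *state* is a pair $(g,x)$ with the following properties:

- $g\in G$ and $g\ge2^{-K}$;
- $x$ is a nonnegative integer vector supported on types with $\ell\ge g$;
- $x$ satisfies (2)–(4) at all points above $g$, and satisfies (4) at $g$.

Every state is reachable from $(1,0)$ by two kinds of moves:

- Increment $x_\tau$ for a type with $\ell=g$, provided (4) still holds at $g$.
- If $g>2^{-K}$ and (2), (3) hold at $g$, replace $g$ by the next smaller point of $G$.

At a state with $g=2^{-K}$, fix the integer variables of $\mathcal P(T)$ to $x$. What remains is a linear program of size $(k\log n)^{O(1)}$. The program $\mathcal P(T)$ is feasible exactly when one of these linear programs is.

The *signature* of a state consists of $g$ and the two multisets $\{\min(a,g)\}$ and $\{\min(b,g)\}$, in which each type $\tau$ contributes $x_\tau$ times. The signature determines $L_x(h)$, $A_x(h)$ and $B_x(h)$ for all $h\le g$. Types added later have $\ell\le g$ and do not affect the constraints above $g$. Hence states with equal signatures allow the same moves, lead to equal signatures, and give equivalent linear programs. It suffices to run a graph search that keeps one state per signature.

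To count signatures, let $g$ lie in scale $i\le K$. By (4), each multiset has at most $U=2^{i+2}$ elements. These lie in $G\cap[g/4,g]$, which has at most $W=r_i+r_{i+1}+r_{i+2}$ points. So there are at most $\binom{U+W}{W}^2$ signatures for this $g$.

If $i<\kappa-\lambda$, then $U\le2k/\kappa$ and $W=O(\kappa^2k)$. Therefore
$$\binom{U+W}W\le(W+1)^U=2^{O(k)}.$$

If $\kappa-\lambda\le i\le K$, then $U\le4^{\lambda+1}k$ and $3\lambda k\le W\le6\lambda k$. Therefore
$$\binom{U+W}W\le\big(e(1+U/W)\big)^W=2^{O(\lambda^2k)}.$$

The number of values of $g$ and the work per signature are both $(k\log n)^{O(1)}$. ∎

### 3.3 Rounding

We use the Beck–Fiala theorem in its rounding form.

> **Theorem (Beck and Fiala [7]).** Let $x$ be a rational vector, and consider a family of sets of coordinates in which each coordinate lies in at most $t$ sets. In polynomial time one can round every coordinate to its floor or ceiling so that the sum over each set changes by at most $t$.

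**Lemma 7.** From the solution of $\mathcal P(T)$ found in Lemma 6, we can compute a schedule of makespan at most $(1+O(1/k))T$ in time $O(n)+(k\log n)^{O(1)}$.

*Proof.* **Step 1: make the vector integral.** Fix $i$ with $K<i\le H$, and consider the types whose first entry $\ell$ lies in scale $i$. All their entries lie in scales $i,i+1,i+2$. These scales contain $O(i^2k)$ grid points.

List these points in order and take the dyadic intervals of the list. For some $\mu_i=O(\log(i^2k))=O(i)$, each point lies in at most $\mu_i$ intervals, and each suffix of the list is a disjoint union of at most $\mu_i$ intervals.

For each interval and each of the three entries, form the set of those types under consideration whose entry lies in the interval. Each type belongs to at most $3\mu_i$ sets. Apply the Beck–Fiala theorem. The contribution of these types to each of $L_x(g),A_x(g),B_x(g)$ changes by at most
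$$\Delta_i=3\mu_i^2=O(i^2).$$
It does not change at all if $g>2^{1-i}$.

Doing this for every $i$ gives an integer vector $y\ge0$. Put
$$\rho(g)=\sum_{K<i\le H,\ 2^{1-i}\ge g}\Delta_i .$$
By (2) and (3), for all $g\in G$,
$$L_y(g)\le1+A_y(g)+B_y(g)+3\rho(g),\qquad B_y(g)\ge J(g)-\rho(g). \tag{5}$$

**Step 2: build a forest.** Regard $y$ as a multiset of *splits* $(\ell,a,b)$. For each $i$ with $K<i\le H$, create $2\Delta_i$ *spare trees*. Each has a root of length $2^{2-i}$ and two leaves of length $2^{1-i}$. Call the following nodes *pieces*:

- one main node of length 1;
- two new nodes, of lengths $a$ and $b$, for each split $(\ell,a,b)$;
- the leaves of the spare trees.

For $g\in G$, the number of pieces of length at least $g$ is $1+A_y(g)+B_y(g)+4\rho(g)$. By (5), this is at least $L_y(g)$.

Sort the splits by decreasing $\ell$ and the pieces by decreasing length, and match them in order. Each split $(\ell,a,b)$ receives a distinct piece of length at least $\ell\ge a+b$. Make the split's two nodes the children of that piece.

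Children are strictly shorter than their parents, so no cycle arises. We obtain a forest of split trees whose roots are the main node and the spare roots. It has $B_y(g)+2\rho(g)\ge J(g)$ internal nodes of capacity at least $g$. Matching in sorted order again shows that it hosts $\tilde p_2,\dots,\tilde p_n$.

**Step 3: bound the length.** Since $2^K\ge k\kappa^2$ and $K=O(\kappa)$, the total root length is
$$1+\sum_{K<i\le H}8\Delta_i2^{-i}=1+O(K^22^{-K})=1+O(1/k).$$
Join the trees and multiply all lengths by $T/(1-17/k)$. The resulting tree hosts $p_2,\dots,p_n$. Its root length is at least $T\ge p_1$ and at most $(1+O(1/k))T$. Lemma 3(a) gives the schedule.

By (4) and Step 1, the forest has $O(n+H^3)$ nodes. All sorting can be done with one bucket per point of $G$. This gives the time bound. ∎

**Proof of Theorem 1.** We have $p_1\le\mathrm{OPT}\le np_1$. Apply Lemma 6 to all guesses
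$$T=p_12^s(1+t/k),\qquad 0\le s\le\lceil\log n\rceil,\quad 0\le t<k,$$
with $s,t$ integers. By Lemma 5, the smallest feasible guess is at most $(1+1/k)\mathrm{OPT}$. Apply Lemma 7 to that guess. The makespan is $(1+O(1/k))\mathrm{OPT}$ with an absolute implied constant, so a suitable $k=\Theta(1/\varepsilon)$ gives ratio $1+\varepsilon$.

The running time is $2^{O(\lambda^2k)}(\log n)^{O(1)}+O(n)$. By the inequality $uv\le u^2+v^2$, this is $2^{O(\lambda^2k)}+O(n)$. Finally, $\lambda=O(\log\log(1/\varepsilon))$. ∎

## 4. The lower bound

Notation from Section 3 is not used here. We start from the following standard combination of Dinur's quasi-linear PCP theorem [13] with the linear-size occurrence reduction of Papadimitriou and Yannakakis [14].

> **Gap theorem.** There are constants $\gamma_0>0$ and $\Delta$, and a polynomial-time map from 3-CNF formulas $\varphi$ with $s$ clauses to CNF formulas $\psi$ with at most $s(\log s)^{O(1)}$ clauses, with the following properties. Each clause of $\psi$ has one to three literals, and each variable occurs at most $\Delta$ times. If $\varphi$ is satisfiable, so is $\psi$. Otherwise every assignment falsifies at least a $\gamma_0$ fraction of the clauses of $\psi$.

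We call these the *yes case* and the *no case*. All constructions below take polynomial time.

### 4.1 Three-dimensional matching

This step uses the classical gadgets of [15]. We include it to keep track of the size and the gap.

**Lemma 8.** From $\varphi$ we can construct disjoint sets $X_0,X_1,X_2$ of equal size and $N\le s(\log s)^{O(1)}$ triples in $X_0\times X_1\times X_2$, with every element in one to three triples. In the yes case there is a perfect matching. In the no case every matching leaves at least $\gamma N$ elements uncovered, where $\gamma>0$ is an absolute constant.

*Proof.* For a variable of $\psi$ with $h\ge1$ occurrences, create ring elements $u_1,\dots,u_{2h}$, alternately in $X_0$ and $X_1$. Create tips $t_1,\dots,t_{2h}\in X_2$ and triples $\{u_i,u_{i+1},t_i\}$, with cyclic indices. A matching that covers the ring uses either all odd triples ("true") or all even triples ("false"). Associate the $j$th occurrence with $t_{2j}$ if it is positive and with $t_{2j-1}$ if it is negative.

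For each clause, create one element in $X_0$ and one in $X_1$. Form a triple from these two elements and the tip of each literal of the clause.

Take three copies of this construction, with the classes shifted cyclically, so that the classes have equal size. For each tip, add a triple consisting of its three copies. The number $N$ of triples is linear in the number of clauses of $\psi$.

A satisfying assignment, used identically in all three copies, covers all ring and clause elements. The added triples cover the remaining tips.

Conversely, suppose a matching leaves $f$ elements uncovered. In the first copy, read truth values from the fully covered rings, and set the other variables arbitrarily. A clause is satisfied if its elements and the rings of all its variables are covered. So at most $\Delta f$ clauses are falsified. In the no case this forces $f=\Omega(N)$. ∎

### 4.2 Numerical matching with nearly linear numbers

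Consider three lists $(a_i),(b_i),(c_i)$, each of $m$ integers in $[0,D]$, with total sum $mD$. A *grouping* partitions the items into $m$ groups, each containing one item from each list. A group is *exact* if its sum is $D$. The *defect* of the instance is the minimum number of inexact groups in a grouping.

**Lemma 9.** From the instance of Lemma 8 we can construct such lists with $m\ge2$ and $m,D\le N2^{O(\sqrt{\log N})}$. The defect is zero in the yes case and at least $\gamma N/3$ in the no case.

*Proof.* Put $d=\lceil\sqrt{\log N}\rceil$, $q=2^d$ and $\Gamma=\{0,\dots,q-1\}^d$. Then $N\le|\Gamma|\le N2^{O(d)}$.

**Routing.** Every permutation $\pi$ of $\Gamma$ is a product of $2d-1$ permutations, each changing only one coordinate. We recall the induction on the dimension.

Write points as $(x,h)$, where $h$ is the last coordinate. Whenever $\pi(x,h)=(x',h')$, draw an edge from a left copy of $x$ to a right copy of $x'$. This bipartite multigraph is $q$-regular, so it has a proper edge colouring with $q$ colours. Route an edge of colour $\chi$ as
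$$(x,h)\to(x,\chi)\to(x',\chi)\to(x',h').$$
The first and last steps are permutations that change only the last coordinate. The middle step is a permutation within each layer $\chi$, and induction applies to it.

Carry out each of the $2d-1$ stages by unit steps. In each stage, every line in the relevant direction carries $q$ walks. Thus every point is joined to its image by a walk of length $O(dq)$, and every point of $\Gamma$ is visited $O(dq)$ times in total.

**The graph.** Place the triples injectively in $\Gamma$, and do the same for each class $X_i$. The incidences between triples and elements split into nine matchings, three per class. Extend each matching to a permutation of $\Gamma$ and route it.

This gives a walk for each incidence. Make its number of steps odd by repeating its last point if necessary. Replace the incidence by a path with new inner vertices placed along the walk.

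We obtain a bipartite graph with sides $U,V$, where the triples lie in $U$ and the elements lie in $V$. Its number $m$ of edges satisfies $3N\le m=O(Ndq)$. Each vertex $v$ has a position $z(v)\in\Gamma$. Adjacent vertices have positions at Euclidean distance at most 1, and each position holds $O(dq)$ vertices.

Number the vertices at each position, and combine this number with the parity of the coordinate sum. This gives integer tags $0\le t(v)<R$, with $R=O(dq)$, such that
$$v\ne v'\ \text{ and }\ \|z(v)-z(v')\|\le1\quad\Longrightarrow\quad t(v)\ne t(v'). \tag{6}$$

**Palettes.** Give each vertex a multiset of colours from $\{0,1,2\}$ whose size equals its degree. Here $i\pm1$ is taken modulo 3.

- A triple has palette $\{0,1,2\}$.
- An inner vertex of a path leading to $X_i$ has palette $\{i,i+1\}$.
- An element of $X_i$ has one copy of $i$, and all its other colours are $i+1$.

Each colour occurs equally often on the two sides. Indeed, the inner vertices of each path are divided equally between $U$ and $V$. Colour $i$ occurs $N$ times at triples, and $|X_i|+(N-|X_{i-1}|)=N$ times at elements.

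**The numbers.** For each occurrence of a colour $\chi$ in the palette of a vertex $u\in U$ or $v\in V$, define respectively
$$\alpha(u,\chi)=\big(\chi,\ z(u),\ \|z(u)\|^2,\ t(u),\ 0\big),$$
$$\beta(v,\chi)=\big(2-\chi,\ z(v),\ \|z(v)\|^2,\ 0,\ t(v)\big).$$
For each edge $uv$, define
$$\sigma(uv)=\big(2,\ z(u)+z(v),\ \|z(u)\|^2+\|z(v)\|^2,\ t(u),\ t(v)\big).$$

Read these vectors as mixed-radix integers with bases $5$, then $2q$ repeated $d$ times, then $2dq^2$, $R$, $R$. No carry occurs when an $\alpha$ is added to a $\beta$. Let $D$ be the product of the bases, so $D\le N2^{O(d)}$.

The three lists consist of the numbers $\alpha$, the numbers $\beta$, and the numbers $D-\sigma$. Each list has $m$ items. We have $\sum\alpha+\sum\beta=\sum\sigma$. In the first coordinate this follows from the colour count above, and in the others from counting degrees. So the total sum is $mD$.

**Exact groups.** We claim that
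$$\alpha(u',\chi)+\beta(v',\chi')=\sigma(uv)\iff u'=u,\ v'=v,\ \chi=\chi'. \tag{7}$$
The implication from right to left is immediate. Suppose the left side holds. The first coordinate gives $\chi=\chi'$. The pairs $z(u'),z(v')$ and $z(u),z(v)$ have the same sum and the same sum of squared norms. By the parallelogram law,
$$\|z(u')-z(v')\|=\|z(u)-z(v)\|\le1.$$
All four points thus lie within distance $1/2$ of the common midpoint, and so within distance 1 of each other. The last two coordinates give $t(u')=t(u)$ and $t(v')=t(v)$. Now (6) proves the claim.

**Yes case.** Fix a perfect matching. On the path from a triple to $X_i$, colour the first edge $i$ if the triple is in the matching, and $i+1$ otherwise. Alternate the colours $i$ and $i+1$ along the path. The path has odd length, so its last edge has the same colour as its first. Every vertex then sees exactly its palette. By (7), the defect is zero.

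**No case.** Take a grouping with $f$ inexact groups. Call an edge $uv$ *good* if the group containing $D-\sigma(uv)$ is exact. By (7), a good edge uses one palette item from each endpoint, both of the same colour. Give the edge that colour.

Call a triple *clean* if all edges on its three paths are good. At most $f$ triples are not clean. For a clean triple, the colours on its path to $X_i$ alternate between $i$ and $i+1$, and the first and last colours agree. The three first colours are distinct. They are therefore either $(0,1,2)$ or $(1,2,0)$.

Select the clean triples with pattern $(0,1,2)$. An element of $X_i$ has only one item of colour $i$, so the selected triples form a matching. If all triples containing an element are clean, then its edges use its whole palette, so it is covered. Hence at most $3f$ elements are uncovered, and $f\ge\gamma N/3$. ∎

### 4.3 From numerical matching to triangle scheduling

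**Lemma 10.** Fix $\eta>0$. From a numerical instance with $m\ge2$ and defect $f$, we can construct a TS instance with $5m$ jobs, largest size $E=O_\eta(D+m)$, and binary tree ratio at most $2+\eta$. It satisfies $\mathrm{OPT}\ge mE+f$, and $\mathrm{OPT}=mE$ if $f=0$.

*Proof.* Let $M=2D+m$ and $P=\lceil2/\eta\rceil M$. Create $m$ jobs of each of five kinds:
$$E=8P+19M+2D,\qquad F=4P+7M,$$
$$A_i=2P+5M+2a_i,\qquad B_i=2P+4M+b_i,\qquad C_i=P+3M+c_i .$$
For all $i,j,l$ we have $E>F>A_i>B_j>C_l$, as well as $F\le2B_j$ and $A_i\le2C_l$. Moreover,
$$A_i+2B_j+2C_l=E+2(a_i+b_j+c_l-D). \tag{8}$$
The quotients in the binary tree ratio have the forms $E/E$, $E/F$, $F/A_i$, $F/B_j$ and $A_i/C_l$. We have $E/F\le2+2M/P\le2+\eta$, and the others are at most 2.

**Upper bound when $f=0$.** For each exact group $(i,j,l)$, split a root of length $E$ into $A_i+2C_l$ and $2B_j$. Split the former into $A_i$ and $2C_l$. Then halve $2B_j$ and $2C_l$. The four internal nodes host $F,A_i,B_j,C_l$.

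Joining these $m$ trees creates $m-1$ nodes of capacity at least $E$. Lemma 3(a) gives $\mathrm{OPT}\le mE$.

**Lower bound.** Consider a schedule of makespan $T$. Since $f\le m$, we may assume $T<mE+m$. On the circle, the jobs of size $E$ delimit $m$ *blocks*, each of length at least $E$. So every block is shorter than
$$E+m=8P+20M. \tag{9}$$

Any $h\ge1$ jobs inside a block cut it into $h+1$ arcs. Charge each arc to a smallest job at its ends, which is one of these $h$ jobs. Each job is charged at most twice. By the circle property, the block length is at least the sum of the $h+1$ smallest entries of the list that contains each of the $h$ sizes twice. This gives the following bounds.

| The block contains jobs of kinds | Its length is at least |
|---|---|
| $F,F$ | $12P+21M$ |
| $F,A,A$ | $8P+20M$ |
| $F,A,B,B$ | $10P+21M$ |
| $F,A,B,C,C$ | $8P+20M$ |

Every row contradicts (9). There are $m$ blocks and $m$ jobs of each kind. Applying the rows in order shows that every block contains exactly one $F$, one $A$, one $B$ and one $C$.

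The blocks thus define a grouping, with sums $S_1,\dots,S_m$. The charging bound and (8) show that block $r$ has length at least $E+2(S_r-D)$. It also has length at least $E$. Since $\sum_r(S_r-D)=0$ and the sums are integers,
$$T-mE\ge2\sum_r\max\{S_r-D,0\}=\sum_r|S_r-D|\ge f.\qquad∎$$

**Proof of Theorem 2.** Apply Lemmas 8–10 to a formula with $s$ clauses. The resulting instance has $n$ and $p_1$ polynomial in $s$. Its optimum is $mE$ in the yes case and at least $mE+\gamma N/3$ in the no case. Moreover,
$$\frac{mE}{\gamma N/3}\le N2^{O(\sqrt{\log N})}\le s\,2^{O(\sqrt{\log s})}.$$

Let $1/\varepsilon=s\,2^{C\lceil\sqrt{\log s}\rceil}$ for a sufficiently large integer constant $C$. Then a $(1+\varepsilon)$-approximation distinguishes the two cases. For any $c>C$,
$$\varepsilon^{-1}2^{-c\sqrt{\log(1/\varepsilon)}}=O\big(s\,2^{(C-c)\sqrt{\log s}}\big)=o(s).$$
A scheme with the stated running time would therefore decide 3-SAT in time $2^{o(s)}$, contradicting ETH. ∎

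## 5. Open questions

The two theorems determine the exponent of the running time up to a factor $(1/\varepsilon)^{o(1)}$. They leave open whether time $2^{O(1/\varepsilon)}+O(n)$ is achievable. They also do not determine the exact ratio of the greedy algorithm of [1].
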